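# A short proof of the Hu–Lê Feynman–Kac theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Lê proved a Feynman–Kac formula for $\partial_tu+Lu+u\,\partial_tW=0$ when $W$ is only continuous in time, is $C^{1+\alpha}$ in space, and grows subquadratically. We derive their theorem from one elementary Gaussian estimate, applied to the Feynman–Kac function itself. The existence of $\int W(ds,X_s)$ then follows by linearity. No auxiliary equation, Itô–Tanaka representation or Malliavin calculus is needed. The weak equation is obtained for all $\alpha>0$ instead of $\alpha>1/2$. For their companion theorem on fields that are Hölder in time, we replace the condition $\tau+\lambda/4>1$ by $\tau+\lambda/2>1$.

## 1. Introduction

### The theorem

Write $f_t=f(t,\cdot)$ and $\langle f,\varphi\rangle=\int f\varphi\,dx$. For $0<\theta\le1$, let $\|f\|_{\theta,K}$ be the supremum norm plus the $\theta$-Hölder seminorm on $K$. We omit $K$ when it is $\mathbb R^d$. Otherwise $K$ denotes an arbitrary closed ball, and $B(R)=\{|x|\le R\}$.

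Consider
$$
\partial_tu+Lu+u\,\partial_tW=0,\qquad u_T=g,\qquad L=\tfrac12a^{ij}\partial_i\partial_j+b\cdot\nabla . \tag{1}
$$
The coefficients are Borel functions of $(t,x)$. We make the following assumption, which is implied by (L1)–(L3) of [HL].

**(L)** The matrix $a$ is symmetric and $\Lambda^{-1}I\le a\le\Lambda I$. The functions $a_t,\nabla a_t,b_t$ are $\Lambda$-Lipschitz, and $|b_t(0)|\le\Lambda$.

Let $X=X^{r,x}$ solve $dX_s=b(s,X_s)\,ds+a^{1/2}(s,X_s)\,dB_s$ with $X_r=x$. The field $W$ is a fixed function, so $a$ and $b$ may depend on it in any way.

Fix $0<\alpha<1$ and $1\le q<2$. Assume that $g$ is Borel with $|g(x)|\le Ce^{C|x|^q}$, and that $W$ is continuous with
$$
|||W|||_{\alpha,q}:=\sup_{t\le T,\ R\ge1}R^{-q}\Big(\sup_{B(R)}|W_t|+R\,\|\nabla W_t\|_{\alpha,B(R)}\Big)<\infty .
$$
The hypothesis of [HL], namely $W\in C^{0,1+\alpha}_\beta$ with $\alpha+\beta<1$, gives this with $q=1+\alpha+\beta$.

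Let $W_n$ be any smooth fields that are bounded in this norm and converge to $W$ locally uniformly. Mollifications, with or without cutoffs, are examples. For a smooth field $V$ put
$$A_{r,t}(V)=\int_r^t\partial_sV(s,X_s)\,ds .$$
The classical Feynman–Kac solution of the smoothed equation is $u_n(r,x)=\mathbb E[g(X_T)e^{A_{r,T}(W_n)}]$.

As in [HL], the weak form of $\langle L_sf,\psi\rangle$ is
$$
\mathcal E_s(f,\psi)=-\frac12\int a_s^{ij}\,\partial_i\psi\;f(d^jx)-\int f\,\partial_i\big[\psi\,(b_s^i-\tfrac12\partial_ja_s^{ij})\big]\,dx .
$$
The first integral is a Young integral in $x_j$ and a Lebesgue integral in the other variables.

**Theorem 1.**

(i) *The integrals $A_{r,t}(W_n)$ converge in every $L^p$, $p<\infty$, uniformly in $r\le t\le T$ and $x\in K$. The limit $A_{r,t}(W)=\int_r^tW(ds,X_s)$ does not depend on the sequence. For every $p>0$,*
$$\sup_{r\le t\le T,\ x\in K}\mathbb E\,e^{p|A_{r,t}(W)|}<\infty .$$

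(ii) *Let $u(r,x)=\mathbb E[g(X_T)e^{A_{r,T}(W)}]$. Then $u_n\to u$ uniformly on $[0,T]\times K$. For all $\theta<1$ and $T'<T$,*
$$\sup_{r\le T'}\|u_r\|_{\theta,K}<\infty,\qquad \sup_{r\le T'}\|u_n(r,\cdot)-u_r\|_{\theta,K}\to0 .$$
*One may take $T'=T$ if $g$ is locally Hölder of some order greater than $\theta$.*

(iii) *For $r<T$ and $\varphi\in C_c^\infty$, put $\psi_s=\varphi\,e^{W_s-W_r}$. Then*
$$
\langle u_r,\varphi\rangle=\langle g,\psi_T\rangle+\int_r^T\mathcal E_s(u_s,\psi_s)\,ds . \tag{2}
$$
*Each integral is the limit of the corresponding integral for $(u_n,W_n)$.*

These are the three tasks that Hu and Lê set out in their introduction. They carry them out in Theorem 4.5, Proposition 4.8 and Theorems 4.10–4.11.

Two points in their statements need correction. First, Hölder regularity up to time $T$ forces $g=u_T$ to be Hölder, which explains the last sentence of (ii). Second, the first term of $\mathcal E_s$ is printed there with the opposite sign.

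### Previous work

The only proof of this theorem that I know is the original one. It solves the auxiliary equation $(\partial_t+\frac12a^{ij}\partial_i\partial_j)v=-\partial_tW$ and proves three weighted Schauder estimates for $v$, using Bismut formulas and iterated Skorohod integrals. It then represents $A_{r,t}$ through $v$ by Itô's formula and bounds three exponential moments. Two-point and four-point estimates along the stochastic flow finally give (ii).

Later tools for singular additive functionals include time reversal [S], stochastic sewing [L1] and the John–Nirenberg inequality [L2]. They bear on part (i). The argument in [S] is for Brownian motion. The other two take as input smoothing or conditional moment estimates, which would still have to be proved for $X$.

Hu and Lê also prove a companion theorem for $W$ that is $\tau$-Hölder in time and $\lambda$-Hölder in space, assuming $\tau+\lambda/4>1$ [HL, Section 4.3]. Song, Zhang and Zhang revisit it through backward SDEs. Their linear Feynman–Kac formula keeps the same condition [SZZ, Proposition 2.4 and Remark 2.12].

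### What is new

We reverse the order of the argument and first estimate $u$ itself for smooth $W$. The resulting bound has the form $e^{CN^2}$, where $N$ measures the spatial size of $W$. It does three jobs.

* With $g=1$, it is the exponential moment bound.
* Since $A_{r,t}$ is linear in $W$, that moment bound constructs the integral.
* It controls $\nabla u$, so Hölder convergence follows by interpolation.

Growth at infinity is handled once, by summing $e^{CR^q-cR^2}$.

The conclusions are also stronger. Part (ii) holds for all $\theta<1$ rather than $\theta<\alpha$, and part (iii) holds for all $\alpha>0$ rather than $\alpha>1/2$. Section 6, which is not needed for Theorem 1, proves the companion theorem under $\tau+\lambda/2>1$.

The individual devices are known. The substitution $h=e^Wu$ is standard in robust filtering, and [HL] use it to formulate (2). Lemma 2 uses the classical freezing of coefficients, along the flow of the drift as in [KP, CMP]. Localization against Gaussian tails is also used in [SZZ].

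## 2. Classical inputs

Constants $C,c>0$ may depend on $d$, $\Lambda$, the exponents and an upper bound for $T$. Thus $T$ may always be replaced by a smaller terminal time. We use three standard facts.

**(F1) Gaussian tails.** Fix $0<\gamma<1/2$ and let $Z=1+\|X\|_{\gamma,[r,T]}$. Then
$$
\mathbb P(Z>R)\le C_Ke^{-cR^2}\quad(x\in K),\qquad \mathbb E\,e^{pZ^q}\le C_pe^{C_p|x|^q}\quad(x\in\mathbb R^d).
$$
Indeed, Gronwall's lemma gives $Z\le C(1+|x|+\Xi)$, where $\Xi$ is the $\gamma$-Hölder seminorm of the martingale part of $X$. Each coordinate of that martingale is a Brownian motion run with a $\Lambda$-Lipschitz clock. Hence $\Xi$ has Gaussian tails by Fernique's theorem.

**(F2) Kolmogorov's equation** [K, §§2.8–2.9]. Let $W$ and $g$ be smooth and compactly supported. If $a,b$ are smooth with bounded spatial derivatives of all positive orders, then $u$ solves (1) classically and $u,\nabla u,\nabla^2u$ are bounded. We use this only qualitatively.

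General $a,b$ are limits of such coefficients by mollification, which preserves (L) with $2\Lambda$ in place of $\Lambda$. By Gronwall's lemma the diffusions converge uniformly in probability, so the functions $u$ converge pointwise.

**(F3) Young's inequality** [Y]. On a bounded interval, $|\int f_1\,df_2|\le C\|f_1\|_\eta\|f_2\|_\theta$ if $\eta+\theta>1$. Hence, for $\psi$ supported in $K$, both terms of $\mathcal E_s(f,\psi)$ are bounded by $C_K\|f\|_{\theta,K}\|\nabla\psi\|_\eta$. Integration by parts shows that $\mathcal E_s(f,\psi)$ equals $\langle L_sf,\psi\rangle$ if $f\in C^2$, and equals $\langle f,L_s^*\psi\rangle$ if $\psi\in C^2$.

## 3. The estimate

**Lemma 2.** *Let $W$ be smooth and compactly supported. Suppose that $N\ge1$ satisfies*
$$\sup_t\|\nabla W_t\|_\alpha\le N,\qquad |W|+|b\cdot\nabla W|\le N^2 .$$
*Then, for bounded Borel $g$ and $r<T$,*
$$
\|u_r\|_\infty+(T-r)^{1/2}\operatorname{Lip}(u_r)\le e^{CN^2}\|g\|_\infty. \tag{3}
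$$
*For $0<\eta<1$ and compactly supported $\eta$-Hölder $g$,*
$$
\|u_r\|_\eta\le e^{CN^2}\|g\|_\eta . \tag{4}
$$

*Proof.* First let $g\in C_c^\infty$. Supremum and Lipschitz bounds survive pointwise limits, so by (F2) we may assume that $a,b$ are smooth.

**Removing $\partial_tW$.** Put $h=e^Wu$ and $J=e^W\nabla u=\nabla h-h\nabla W$. By (1),
$$
\partial_sh=-e^WLu=-\tfrac12\operatorname{div}(aJ)-b\cdot J+\tfrac12(\operatorname{div}a+a\nabla W)\cdot J .
$$

**Freezing the coefficients.** Fix $(r,x)$ and solve $\dot\xi_s=b(s,\xi_s)$ with $\xi_r=x$. A bar denotes evaluation at $(s,\xi_s)$, so barred quantities depend only on time. The equation becomes
$$
\partial_sh+\tfrac12\bar a^{ij}\partial_i\partial_jh+\bar b\cdot\nabla h=\operatorname{div}F+G,
$$
where
$$
\begin{aligned}
F&=\tfrac12(\bar a-a)\nabla h+\tfrac12\big(h\,a\nabla W-\overline{h\,a\nabla W}\big),\\
G&=(\bar b-b)\cdot\nabla h+h\,b\cdot\nabla W+\tfrac12(\operatorname{div}a+a\nabla W)\cdot J .
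\end{aligned}
$$
Subtracting $\overline{h\,a\nabla W}$ leaves $\operatorname{div}F$ unchanged and makes $F$ vanish at $\xi_s$.

Let $m(s)=N\|h_s\|_\infty+\|\nabla h_s\|_\infty$. At the point $(s,\xi_s+z)$, the hypotheses give
$$
|F|\le Cm(s)\,(N|z|+|z|^\alpha),\qquad |G|\le Cm(s)\,(N+|z|). \tag{5}
$$

Let $\Gamma_s$ be the centred Gaussian density with covariance $\int_r^s\bar a$. By ellipticity and scaling,
$$
\int|z|^\nu\,|\nabla^j\Gamma_s(z)|\,dz\le C(s-r)^{(\nu-j)/2}\qquad(0\le\nu\le1,\ j=0,1,2). \tag{6}
$$
For $r<t\le T$, Duhamel's formula reads
$$
h_r(x+y)=\int h_t(\xi_t+z)\,\Gamma_t(z-y)\,dz-\int_r^t\!\!\int(\operatorname{div}F+G)(s,\xi_s+z)\,\Gamma_s(z-y)\,dz\,ds .
$$
Differentiate $k\in\{0,1\}$ times in $y$ at $y=0$. This is legitimate because $\operatorname{div}F+G$ has at most linear growth, by (F2). Move the divergence onto the kernel and use (5) and (6). For $t-r\le1$ we obtain
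$$
|\nabla^kh_r(x)|\le I_k+C\int_r^t(s-r)^{-k/2}\big(N+(s-r)^{(\alpha-1)/2}\big)\,m(s)\,ds, \tag{7}
$$
where
$$I_0=\|h_t\|_\infty,\qquad I_1=\min\big\{\|\nabla h_t\|_\infty,\ C(t-r)^{-1/2}\|h_t\|_\infty\big\}.$$
The singularity in (7) is integrable because $\alpha>0$.

**Absorbing the integral.** Let $\delta=\varepsilon N^{-2}$ with $\varepsilon\le1$. On $[t-\delta,t]\cap[0,T]$, let $w(s)$ be either $(t-s)^{1/2}$ or the constant $\delta^{1/2}$. Put
$$M=\sup_s\big(\|h_s\|_\infty+w(s)\|\nabla h_s\|_\infty\big)<\infty .$$
Since $w\le1/N$, we have $m\le M/w$. For either weight and for $k=0,1$, scaling gives
$$
w(r)^k\int_r^t(s-r)^{-k/2}\big(N+(s-r)^{(\alpha-1)/2}\big)\frac{ds}{w(s)}\le C(N\delta^{1/2}+\delta^{\alpha/2})\le C\varepsilon^{\alpha/2}.
$$
Fix $\varepsilon$ small, independently of $N$. The integral terms in (7) then contribute at most $M/2$ to $M$. The two weights give, respectively,
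$$
M\le C\|h_t\|_\infty\qquad\text{and}\qquad M\le2\big(\|h_t\|_\infty+\delta^{1/2}\|\nabla h_t\|_\infty\big).
$$

Use the first bound on the interval ending at $T$, and the second on the remaining intervals, of which there are at most $CN^2$. Since $u=e^{-W}h$, this proves (3). Using the second bound on every interval gives the Lipschitz version of (4), that is, $\eta=1$.

**General $g$.** We have $u(r,x)=\int g\,d\mu_x$ for a finite measure $\mu_x$. Inequality (3) for all $g\in C_c^\infty$ bounds the total variations of $\mu_x$ and $\mu_x-\mu_y$. It therefore holds for bounded Borel $g$.

For (4), let $\rho=|x-y|\le1$ and let $g^\rho$ be a mollification of $g$ at scale $\rho$. Apply the Lipschitz bound to $g^\rho$, whose Lipschitz norm is at most $C\rho^{\eta-1}\|g\|_\eta$. Apply the supremum bound to $g-g^\rho$, which is at most $\rho^\eta\|g\|_\eta$ in absolute value. Adding the results gives (4). ∎

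## 4. Growth at infinity

Fix a smooth $\chi$ with $1_{B(1)}\le\chi\le1_{B(2)}$, and put $\chi_R=\chi(\cdot/R)$ for $R\ge1$. The product rule gives $|||\chi_RW|||_{\alpha,q}\le C|||W|||_{\alpha,q}$.

**Lemma 3.** *Let $W$ be smooth with $|||W|||_{\alpha,q}\le H$, and let $|g(x)|\le He^{H|x|^q}$. For $\theta<1$ and $r<T$,*
$$
\sup_{x\in K}\mathbb E\big[|g(X_T)|e^{A_{r,T}(W)}\big]\le C,\qquad \|u_r\|_{\theta,K}\le C(T-r)^{-\theta/2},
$$
*where $C=C(H,K,\theta)$. If $g$ is locally $\eta$-Hölder with $\theta<\eta<1$, then $\|u_r\|_{\theta,K}\le C(H,K,\theta,g)$.*

*Proof.* Put
$$Y_0=0,\qquad Y_R=(\chi_Rg)(X_T)\,e^{A_{r,T}(\chi_RW)}\quad(R=1,2,\dots),\qquad D_R=Y_{R+1}-Y_R .$$
Then $D_R=0$ on $\{Z\le R\}$, and $g(X_T)e^{A_{r,T}(W)}=\sum_{R\ge0}D_R$.

We have $|b|\le CR$ on $B(2R)$, and $R^{q-1}\le R^{q/2}$. Thus Lemma 2 applies to $\chi_RW$ and to $2\chi_RW$ with $N^2=CR^q$. Using it for the data $((\chi_Rg)^2,2\chi_RW)$ and $(\chi_Rg,\chi_RW)$ gives
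$$
\mathbb ED_R^2\le Ce^{CR^q},\qquad \|\mathbb ED_R\|_{1,K}\le Ce^{CR^q}(T-r)^{-1/2}. \tag{8}
$$
Here $\mathbb ED_R$ is viewed as a function of $x$. By Cauchy–Schwarz and (F1),
$$
\sup_{x\in K}\mathbb E|D_R|\le Ce^{CR^q-cR^2}. \tag{9}
$$
Interpolating between (8) and (9),
$$
\|\mathbb ED_R\|_{\theta,K}\le Ce^{CR^q-c(1-\theta)R^2}(T-r)^{-\theta/2}.
$$
Since $q<2$, this bound and (9) are summable in $R$. That proves the first two claims.

For the last claim, split $g$ into a compactly supported $\eta$-Hölder function and a function vanishing within distance $1$ of $K$. For the first piece, interpolate (9) with the bound from (4), which has no singular factor. For the second piece, $D_R$ also vanishes unless $|X_T-x|\ge1$, which forces $Z\ge(T-r)^{-\gamma}$. By (F1), the bound (9) then gains any power of $T-r$, after decreasing $c$. This cancels the singular factor from (8). ∎

## 5. Proof of Theorem 1

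**(i)** Apply Lemma 3 with $g=1$ to the fields $\pm pV$. It shows that $\mathbb Ee^{p|A_{r,t}(V)|}$ is bounded, uniformly in $r,t$ and $x\in K$, when $V$ ranges over smooth fields of bounded norm. Since $A_{r,t}$ is linear, normalizing $V$ gives
$$
\|A_{r,t}(V)\|_{L^p}\le C\,|||V|||_{\alpha,q}. \tag{10}
$$
The same holds with $(\alpha/2,q')$ in place of $(\alpha,q)$, where $q<q'<2$.

Now $|||W_n-W_m|||_{\alpha/2,q'}\to0$. On a fixed ball this follows by interpolating between uniform convergence and the $C^{1+\alpha}$ bound. Radii $R\ge R_0$ contribute at most $CR_0^{q-q'}$.

By (10), $A_{r,t}(W_n)$ is therefore uniformly Cauchy in $L^p$. Interlacing two approximating sequences shows that the limit is the same for both. Fatou's lemma gives the exponential bound.

**(ii)** By (F1), $g(X_T)$ is bounded in every $L^p$, uniformly in $r$ and $x\in K$. Uniform convergence of $u_n$ follows from (i), Hölder's inequality and
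$$|e^y-e^z|\le|y-z|(e^y+e^z).$$
Lemma 3 bounds the $u_n$, and hence $u$, in a Hölder norm of order slightly greater than $\theta$, uniformly for $r\le T'$. Interpolation gives the stated convergence.

**(iii)** First let $g,W,a,b$ be smooth as in (F2). Integrate $\partial_s(e^Wu)=-e^WLu$ over $[r,T]$ against $\varphi e^{-W_r}$. This gives (2).

Since $\psi_s$ is smooth, the integrand in (2) equals $\langle u_s,L_s^*\psi_s\rangle$. As the mollification of $a,b$ is removed, $L^*\psi$ converges boundedly almost everywhere. Thus (2) holds under (L) for smooth compactly supported $g,W$.

Next we show that (2) passes to limits. Suppose it holds for pairs $(g_n,W_n)$ satisfying the hypotheses of Lemma 3 with a common $H$. Suppose also that $g_n\to g$ pointwise and $W_n\to W$ locally uniformly. Then:

* The corresponding $u_n$ converge pointwise to $u$, by (i) and dominated convergence.
* For $s<T$ they converge in every norm $\|\cdot\|_{\theta,K}$ with $\theta<1$, by Lemma 3 and Arzelà–Ascoli.
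* The corresponding test functions $\psi_s$ converge in $C^{1+\alpha/2}$.

Take $\theta>1-\alpha/2$. By (F3), both terms of $\mathcal E_s$ converge and are dominated by $C(T-s)^{-1/2}$. Hence every integral in (2) converges, and (2) holds for $(g,W)$.

We use this three times. By the monotone class theorem, it extends (2) to bounded Borel $g$. Applied to $(\chi_ng,\chi_nW)$, it extends (2) to all admissible $g$ and smooth $W$. Applied to $(g,W_n)$, it gives the general case. ∎

## 6. Fields that are Hölder in time

Keep the assumptions on $a,b,g$ and write $W_{s,t}=W_t-W_s$. Let $\tau,\lambda\in(0,1]$ and $\beta\ge0$, with $\beta+\lambda\le q<2$. Replace the assumption on $W$ by
$$
\begin{aligned}
|W_{s,t}(x)|&\le C|t-s|^\tau(1+|x|)^{\beta+\lambda},\\
|W_{s,t}(x)-W_{s,t}(y)|&\le C|t-s|^\tau|x-y|^\lambda(1+|x|+|y|)^\beta .
\end{aligned}
$$

**Theorem 4.** *Suppose $\tau+\lambda/2>1$. Then the nonlinear Young integral $A_{r,t}=\lim\sum_iW_{t_i,t_{i+1}}(X_{t_i})$ exists, and $u(r,x)=\mathbb E[g(X_T)e^{A_{r,T}}]$ is finite. For $r<t\le T$ and $\varphi\in C_c^\infty$,*
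$$
\langle u_r,\varphi\rangle=\langle u_t,\varphi\rangle+\int_r^t\langle u_s,L_s^*\varphi\rangle\,ds+\int\varphi(x)\int_r^tu(s,x)\,W(ds,x)\,dx . \tag{11}
$$
*The inner integral is a Young integral. Since $g$ is only measurable, the last term at $t=T$ is understood as its limit as $t\uparrow T$.*

*Proof.* Note that $\tau>1/2$. Choose $\gamma<1/2$ and $\theta<1$ such that
$$\kappa:=\tau+\lambda\gamma>1,\qquad \tau+\theta\gamma>1 .$$
Then $\kappa<2\tau$. In this proof, $O(\rho)$ denotes a function bounded by $C\rho\,e^{C|x|^q}$. Put $P_{s,t}f(x)=\mathbb Ef(X_t^{s,x})$.

**A one-step expansion.** We use the sewing lemma [G, FP]. It says that if $\mu$ is continuous and
$$|\mu_{s,t}-\mu_{s,v}-\mu_{v,t}|\le Q(t-s)^\kappa\qquad(s\le v\le t),$$
then its Riemann sums over $[s,t]$ converge to a limit within $C_\kappa Q(t-s)^\kappa$ of $\mu_{s,t}$.

For $\mu_{s,t}=W_{s,t}(X_s)$ we may take $Q=CZ^q$. Thus $A$ exists, and for the diffusion started at $(s,x)$,
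$$
|A_{s,t}-W_{s,t}(x)|\le CZ^q(t-s)^\kappa,\qquad |A_{s,t}|\le CZ^q(t-s)^\tau .
$$
By (F1), $u=O(1)$. The Markov property and Taylor's formula give
$$
\begin{aligned}
u_s-P_{s,t}u_t&=\mathbb E\big[g(X_T)e^{A_{s,T}}(1-e^{-A_{s,t}})\big]\\
&=u_sW_{s,t}+O((t-s)^\kappa)=O((t-s)^\tau).
\end{aligned} \tag{12}
$$

**Regularity.** Let $t_k=r+2^{-k}(T-r)$. By (12), $P_{r,t_k}u_{t_k}\to u_r$, so
$$
u_r=P_{r,T}g+\sum_{k\ge0}P_{r,t_{k+1}}\big(u_{t_{k+1}}-P_{t_{k+1},t_k}u_{t_k}\big).
$$
By (12) and Lemma 3 with the zero field, the $k$-th term has $\|\cdot\|_{\theta,K}$-norm at most $C(2^{-k}(T-r))^{\tau-\theta/2}$. Summing gives $\|u_r\|_{\theta,K}\le C(T-r)^{-\theta/2}$.

Let $t\le T'<T$ and $x\in K$. Together with $u=O(1)$, this bound gives $|u_t(y)-u_t(x)|\le C|y-x|^\theta e^{C|y|^q}$ for all $y$. By (12) and (F1),
$$
|u_s(x)-u_t(x)|\le C(t-s)^\tau+\mathbb E|u_t(X_t^{s,x})-u_t(x)|\le C(t-s)^{\theta\gamma}.
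$$
Since $\tau+\theta\gamma>1$, the Young integral in (11) exists for $t<T$. Its Riemann sums converge uniformly in $x\in K$.

**The equation.** Theorem 1(iii), with the zero field and terminal value $u_t$ at time $t$, gives
$$\langle P_{s,t}u_t-u_t,\varphi\rangle=\int_s^t\langle P_{v,t}u_t,L_v^*\varphi\rangle\,dv .$$
Substitute (12) on both sides. Since $1+\tau\ge\kappa$, we get, for $s<t\le T$,
$$
\Big|\langle u_s-u_t,\varphi\rangle-\int_s^t\langle u_v,L_v^*\varphi\rangle\,dv-\langle u_sW_{s,t},\varphi\rangle\Big|\le C(t-s)^\kappa .
$$
Summing over partitions with mesh tending to zero proves (11) for $t<T$. The same inequality with $t=T$ shows that $\langle u_s,\varphi\rangle\to\langle g,\varphi\rangle$ as $s\uparrow T$. This gives (11) for $t=T$. ∎
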